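\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vskip 1cm\noindent{\it #1}\vskip 0.5cm}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\begin{document}

\title{Degenerate Hopf bifurcations and four limit cycles\\ in delay-coupled excitable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two FitzHugh-Nagumo units with delayed sigmoid coupling are studied without approximating the delay. Explicit conditions are given for generalized Hopf points on the first Hopf curve, and on infinitely many others. For slow recovery the first point is located and proved to be nondegenerate for all thresholds $1/20\le a\le1$. For smaller thresholds the first three Lyapunov coefficients can vanish together. Four synchronous limit cycles then bifurcate, two of them stable, although the time-lag is small compared with the period.
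\end{abstract}

\sect{Introduction}

A time-lag in the coupling of two excitable units can suppress the oscillations that the coupling itself produces. A standard model of this effect is
\begin{equation}\label{dde}
\begin{aligned}
\dot x_1&=g(x_1)-y_1+cf(x_2(t-\tau)),&\dot y_1&=bx_1-\gamma y_1,\\
\dot x_2&=g(x_2)-y_2+cf(x_1(t-\tau)),&\dot y_2&=bx_2-\gamma y_2,
\end{aligned}
\end{equation}
where $g(x)=-x^3+px^2-ax$, $p=a+1$, $f=\arctan$, and $a,b,\gamma,c>0$. The origin $E_0$ is always a stationary solution.

On numerical evidence, Buri\'c and Todorovi\'c [2003a] conjectured that the oscillations die through a subcritical Hopf bifurcation followed by a fold of limit cycles. In [Buri\'c \& Todorovi\'c, 2003b] they replaced $f(x(t-\tau))$ by $f(x-\tau\dot x)$, with $\dot x$ taken from the undelayed equations. They showed that the first Lyapunov coefficient $l_1$ of the resulting ODE can vanish, and proposed this generalized Hopf (Bautin) point as the organizing center for small time-lags. The second coefficient $l_2$ was not computed, and the passage to \eqref{dde} rested on numerical comparison.

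Later work has treated delay equations of this type directly. Fan and Hong [2010] studied the ordinary Hopf bifurcation. Bautin points of related FitzHugh-Nagumo networks were computed at particular parameter values in [Zhen \& Xu, 2010], [Farajzadeh Tehrani \& Razvan, 2016], [Bosschaert et al., 2020] and [Delmeire et al., 2025]. For a unit with linear delayed feedback, Krupa and Touboul [2014b] showed that $l_1$ changes sign, and left open whether $l_2\neq0$. We know of no proof that a Bautin point of \eqref{dde} is nondegenerate, and of no report of a more degenerate Hopf point.

We prove three theorems on the exact system. Theorem 1 gives generalized Hopf points under an explicit inequality, for any sigmoid and with no small parameter. Theorem 2 proves that, for slow recovery and $1/20\le a\le 1$, the conjectured mechanism does occur. Our main result, Theorem 3, shows that the Bautin point is not in general the organizing center: \eqref{dde} has a Hopf point of order at least four, from which four limit cycles bifurcate.

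For slow recovery we use a center manifold at the singular limit, as in [Krupa \& Touboul, 2014a]. We combine it with the idea, known for planar systems, that the slow divergence integral controls the degeneracy of a slow-fast Hopf point [Dumortier \& Roussarie, 2009], [De Maesschalck et al., 2020, 2022]. The version that we need is proved below as a lemma.

\sect{Hopf bifurcations of the stationary solution}

In this section $f$ is any smooth function with $f(0)=f''(0)=0$ and $f'(0)=1$. We write $\sigma=-f'''(0)/2$, so that $\sigma=1$ for $\arctan$. The characteristic function of $E_0$ is $(\lambda+\gamma)^2E_+(\lambda)E_-(\lambda)$, where
\[
E_\pm(\lambda)=P(\lambda)\mp ce^{-\lambda\tau},\qquad P(\lambda)=\lambda+a+\frac b{\lambda+\gamma}.
\]
The factor $E_+$ belongs to in-phase and $E_-$ to anti-phase perturbations. Assume $b>\gamma^2$, and put $\omega_0=\sqrt{b-\gamma^2}$, $c_0=a+\gamma$, $c_1=a+b/\gamma$. We have $\R P(i\omega)>0$ and
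\[
\I P(i\omega)=\omega\,\frac{\omega^2-\omega_0^2}{\gamma^2+\omega^2},\qquad
|P(i\omega)|^2=a^2+\omega^2-2b+\frac{b^2+2b\gamma c_0}{\gamma^2+\omega^2}.
\]
Hence on $(0,\omega_0]$ the modulus $|P(i\omega)|$ decreases from $c_1$ to $c_0$ with negative derivative, and $\theta(\omega)=-\arg P(i\omega)\in[0,\pi/2)$. For $j=0,1,2,\dots$ define the curves
\[
H_j:\qquad c=|P(i\omega)|,\qquad \tau=\frac{\theta(\omega)+j\pi}{\omega},\qquad 0<\omega\le\omega_0 .
\]
On $H_j$ the number $i\omega$ is a root of $E_+$ for even $j$ and of $E_-$ for odd $j$. The first curve $H_0$ starts at $(c,\tau)=(c_0,0)$.

\medskip
{\bf Theorem 1} {\it On $H_j$ the root $i\omega$ is a simple root of its factor and moves to the left as $\tau$ increases. Its first Lyapunov coefficient is
\begin{equation}\label{l1}
l_1=\R\frac{K}{P'(i\omega)+\tau P(i\omega)},
\end{equation}
where
\[
K=-3-\sigma P(i\omega)+\frac{4p^2}{c_1-c}+\frac{2p^2}{P(2i\omega)-P(i\omega)^2/c}.
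\]
If $2\gamma p^2<(3+\sigma c_0)(b-\gamma^2)$, then $l_1$ changes sign on $H_0$, at a point with $c_0<c<c_1$. If $\frac{10}3\gamma p^2<(3+\sigma c_0)(b-\gamma^2)$, then it changes sign on every $H_j$.}

\medskip
Proof: The derivative of the critical factor at $i\omega$ is $E'=P'(i\omega)+\tau P(i\omega)$. Since
\[
\I(E'/P)=\I(P'/P)=-\frac{d}{d\omega}\log|P(i\omega)|>0,
\]
the root is simple, and $d\lambda/d\tau=-i\omega P/E'$ has negative real part.

Next, $E_+(0)=c_1-c>0$, and $E_+(2i\omega)=P(2i\omega)-ce^{-2i\theta}$ is the last denominator in $K$. If it vanished, then $|P(2i\omega)|=|P(i\omega)|$, which forces $2\omega>\omega_0$ and so $\I P(2i\omega)>0$. This is impossible, because $\I e^{-2i\theta}\le0$.

We apply the standard computation of the cubic coefficient [Diekmann et al., 1995, Ch.~X]. To first order, $x_1=\alpha e^{i\omega t}+{\rm c.c.}$ and $x_2=(-1)^jx_1$. The quadratic terms are equal in the two units, so the second order correction is in-phase. It equals
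\[
\frac{p\alpha^2e^{2i\omega t}}{E_+(2i\omega)}+{\rm c.c.}+\frac{2p|\alpha|^2}{E_+(0)} .
\]
The resonant cubic forcing is then $K\alpha|\alpha|^2$: the term $-x^3$ contributes $-3$, the coupling contributes $-\sigma P(i\omega)$, and $px^2$ contributes the rest. The forcing acts only in the $x$-equations, whose response function $1/E_\pm$ has residue $1/E'$. The cubic coefficient of the normal form is therefore $K/E'$, which gives \eqref{l1}. In particular, $l_1$ is continuous along $H_j$.

At $\omega=\omega_0$ we have $P(i\omega_0)=c_0$, $P'(i\omega_0)=2i\omega_0/(\gamma+i\omega_0)$, and
\[
K=-3-\sigma c_0+\frac{2p^2(5\gamma-2i\omega_0)}{3\omega_0^2},\qquad
\R\frac K{P'}=\frac12\Big(-3-\sigma c_0+\frac{2\gamma p^2}{\omega_0^2}\Big).
\]
Also $|E'|^2l_1=|P'|^2\R(K/P')+\tau c_0\R K$ there. So $l_1<0$ at this end of $H_0$ under the first inequality, and at this end of every $H_j$ under the second.

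It remains to show that $l_1>0$ for small $\omega$. On $H_0$ the functions $c$ and $\tau$ are even and analytic in $\omega$ near $0$, with limits $c_1$ and $\tau_1=(b/\gamma^2-1)/c_1$. Hence
\[
E_+(\lambda)=(\lambda^2+\omega^2)\big(U_0+U_1\lambda+O(|\lambda|^2+\omega^2)\big),
\]
with $U_0=b/\gamma^3-c_1\tau_1^2/2$ and $U_1=-b/\gamma^4+c_1\tau_1^3/6$. From $c_1\tau_1<b/\gamma^2$ and $\tau_1<1/\gamma$ we get $U_0>0$ and $\chi=U_1/U_0<0$. Substitution gives
\[
K=\frac{2p^2}{3U_0\omega^2}\big(5+2i\omega\chi+O(\omega^2)\big),\qquad
\frac1{E'}=\frac{1-i\omega\chi+O(\omega^2)}{2i\omega U_0}.
\]
Thus $l_1=-p^2\chi/(U_0\omega)^2+O(1/\omega)>0$. For $j\ge1$ the function $K(\omega)$ is the same, while $E'=j\pi c_1/\omega+O(1)$. Again $l_1>0$. $\clubsuit$

\medskip
The values $a=0.25$, $b=\gamma=0.02$ used in [Buri\'c \& Todorovi\'c, 2003b] satisfy the first inequality. Theorem 1 says nothing about $l_2$ or about the other characteristic roots. For slow recovery we can control both.

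\sect{Higher degeneracies for slow recovery}

From now on $f=\arctan$, $0<a\le1$, $\gamma=\beta b$, and $b$ is small. We write $\eta=(a,\beta,\tau)$, with $\beta,\tau>0$. A Hopf point has order $k$ if $l_k$ is its first nonzero Lyapunov coefficient.

For $b=0$ and $c=a$ the synchronous stationary solutions form the curve
\[
y=G(x)=g(x)+a\arctan x .
\]
Along it, the fast equation has a unique real characteristic root $\mu(x)$, given by
\begin{equation}\label{mu}
\mu=g'(x)+\frac{a\,e^{-\mu\tau}}{1+x^2}.
\end{equation}
This root is analytic on $\mathbb R$ and has the sign of $G'(x)$. We use the abbreviations
\[
q=1+\frac a3,\quad \nu=\frac{p^2}{q^2},\quad z=\frac{aq}{p^2},\quad r=\frac{z\nu^2}5,\quad
\rho=\frac{\beta p^2}q,
\]
\[
M=1+a\tau,\quad W=\frac{a\tau}M,\quad \kappa=\frac{2W}z,\quad d=\frac{W^2}z .
\]
The number $z$ increases from $0$ to $1/3$ with $a$. Since $z=4d/\kappa^2$ and $W=2d/\kappa$, the triple $(\rho,d,\kappa)$ is an analytic coordinate system for $\eta$.

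Put $x=p\xi/q$. Then $G=(p^3/q^2)(\xi^2-\xi^3+r\xi^5+O(\xi^7))$. Define $\Lambda$, $D$ and $\psi$ by
\[
\mu=\frac{2p^2}{qM}\,\xi\Lambda(\xi),\qquad x-\beta G=xD(\xi),\qquad
\psi=\frac\Lambda D=1+\sum_{k\ge1}\psi_k\xi^k .
\]
Let $\tilde\xi=-\xi+\xi^2+\dots$ be the other nearby point with the same value of $G$, and let $S=\xi+\tilde\xi$. Define numbers $L_k(\eta)$ by
\begin{equation}\label{Lk}
\frac{\psi(\xi)-\psi(\tilde\xi)}{\xi-\tilde\xi}=L_1+L_2S+L_3S^2+\dots
\end{equation}

{\bf Lemma} {\it Fix $\eta_0$ and integers $k_0,\ell\geq1$. For $\eta$ near $\eta_0$ and small $b\ge0$ there are $C^\ell$ functions $c_H,{\cal L}_1,\dots,{\cal L}_{k_0}$ of $(b,\eta)$, with $c_H(0,\eta)=a$ and ${\cal L}_k(0,\eta)=L_k(\eta)$, such that the following holds for $b>0$.

\smallskip\noindent
(i) As $c$ increases through $c_H$, a simple pair of roots crosses the imaginary axis transversally at $\pm i\omega$, with $\omega=O(\sqrt b)$ and $(c_H,\tau)\in H_0$. All other roots have negative real part. There is an attracting center manifold consisting of synchronous solutions.

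\smallskip\noindent
(ii) If ${\cal L}_k$ is the first nonzero number among ${\cal L}_1,\dots,{\cal L}_{k_0}$, the Hopf point has order $k$, and $l_k$ has the sign of ${\cal L}_k$. Moreover, $l_1$ is a smooth positive multiple of ${\cal L}_1$.}

\medskip
Proof: {\it Reduction to the plane.} Consider synchronous solutions $x_1=x_2=x$, $y_1=y_2=y$. At $b=0$, $c=a$ the characteristic function is $\lambda(\lambda+a-ae^{-\lambda\tau})$. It has a double zero root and no other root with $\R\lambda\ge0$. The generalized eigenspace is spanned by the solutions $(1,0)$ and $(-t/M,1)$.

Rescale time so that the delay is fixed. The center manifold theorem [Diekmann et al., 1995, Ch.~IX] gives a two-dimensional local invariant manifold, which contains all small stationary solutions. It is as smooth as we wish, jointly in the state and in $(b,c,\eta)$. The present values $(x,y)$ are coordinates on it, and in the original time the flow is
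\begin{equation}\label{plane}
\dot x=A(x,y),\qquad \dot y=b(x-\beta y).
\end{equation}
Here $A(0,0)=0$. At $b=0$, $c=a$ we have $A_y(0,0)=-1/M$ and $A(x,G(x))=0$. Also $A_x(x,G(x))=\mu(x)$, because $e^{A_xt}$ solves the linearized fast equation.

The trace of \eqref{plane} at the origin vanishes at $b=0$, $c=a$, and has $c$-derivative $1/M$ there. Setting it to zero defines $c_H$. The determinant is then $b(1/M+O(b))$, so $\omega=O(\sqrt b)$. Since $0<\omega\tau<\pi/2$, the point lies on $H_0$.

The anti-phase factor at $b=0$, $c=a$ is $\lambda(\lambda+a+ae^{-\lambda\tau})$. Its only root with $\R\lambda\geq0$ is the simple zero, which moves to $-b(\beta+1/(a+c))+O(b^2)<0$. By Rouch\'e's theorem all remaining roots of both factors stay in the left half-plane. So near the Hopf point our manifold is an attracting center manifold of the whole system \eqref{dde}, and it determines the stability of small cycles. This proves (i).

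{\it Li\'enard form.} A linear change with $u=x$ brings the linear part of \eqref{plane} to companion form. At $b=0$, $c=a$ this part is $-v\partial_u$, with $v=y/M$. We have
\[
[-v\partial_u,\;X\partial_u+Z\partial_v]=(Z-vX_u)\partial_u-vZ_u\partial_v .
\]
These brackets, together with $u^n\partial_u$ and $u^n\partial_v$, span all homogeneous fields of degree $n$. The same remains true for nearby linear parts. Take $N=2k_0+4$. As in [Takens, 1974], a polynomial change of variables, smooth in the parameters, gives
\[
\dot u=F(u)-v+O_{N+1},\qquad \dot v=h_*(u)+O_{N+1}.
\]
Here $F$ and $h_*$ are polynomials of degree at most $N$ that vanish at $0$, and $O_n$ denotes terms of order at least $n$ in $(u,v)$.

For $b=0$ and every $c$ near $a$ there is a curve of stationary points, which is a graph over $u$. Hence $h_*\equiv0$ at $b=0$, and we can write $h_*=bh$. The determinant gives $h'(0)>0$. From now on let $c=c_H$. Then $F'(0)=0$, and $F''(0)>0$ because $G''(0)>0$. So $s={\rm sign}(u)\sqrt{F(u)}$ is a local coordinate. Put
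\[
R(s)=F'(u)/h(u),
\]
and let $V_k(b,\eta)$ be the coefficient of $s^{2k-1}$ in $R$. These coefficients are smooth up to $b=0$, and $R(0)>0$.

{\it The order of the focus.} Let $b>0$ and $w={\rm sign}(u)(2\int_0^uh)^{1/2}$. After a positive change of time the system is
\[
\dot w=s^2-v+O_{N+1},\qquad \dot v=bw+O_{N+1},
\]
where $s$ and $w$ are related by $w\,dw=2s\,ds/R(s)$. Suppose $V_1=\dots=V_{k-1}=0$. Integrating and inverting this relation, we find that $s^2$, as a function of $w$, has no odd terms of degree below $2k+1$. Its coefficient of $w^{2k+1}$ is a smooth positive multiple of $V_k$.

For a Li\'enard system of this form, the first odd term determines the order of the focus and the sign of its Lyapunov coefficient [Blows \& Lloyd, 1984]. The terms $O_{N+1}$ do not affect that coefficient. So (ii) holds with $V_k$ in place of ${\cal L}_k$.

{\it The limit $b=0$.} Write $y=Y(u,v,b)$. At $b=0$, $c=a$ the function $Y$ is a first integral, so $Y_u(F-v)=O_{N+1}$. Thus $Y_u=O_N$ and $Y=Y_0(v)+O_{N+1}$, with $Y_0'(0)=M$.

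Now differentiate the identity $b(x-\beta y)=Y_u\dot u+Y_v\dot v$ with respect to $b$, at $b=0$ and with $c=a$ fixed. On the curve of stationary points, where $\dot u=\dot v=0$, we obtain up to errors $O(u^N)$
\[
x-\beta G(x)=Y_0'(s^2)\,h(u),\qquad G(x)=Y_0(s^2),\qquad \mu(x)=F'(u).
\]
The last relation expresses the invariance of the trace at a stationary point. Therefore, to all orders that enter $L_1,\dots,L_{k_0}$, the map $\xi\mapsto\tilde\xi$ is $s\mapsto-s$, and $\psi$ is a positive constant times $R(s)/Y_0'(s^2)$.

Furthermore, $(\xi-\tilde\xi)/s$ and $S/s^2$ are positive even functions of $s$. Comparison with \eqref{Lk} gives
\[
L_k(\eta)=\sum_{j\le k}\alpha_{kj}(\eta)V_j(0,\eta),
\]
with smooth coefficients and $\alpha_{kk}>0$. The functions ${\cal L}_k=\sum_{j\le k}\alpha_{kj}(\eta)V_j(b,\eta)$ have the required properties. $\clubsuit$

\medskip
We now compute $L_1$, $L_2$ and $L_3$. Let $\Pi=\xi\tilde\xi$ and $h_k=(\xi^{k+1}-\tilde\xi^{k+1})/(\xi-\tilde\xi)$. Then $h_0=1$, $h_1=S$ and $h_k=Sh_{k-1}-\Pi h_{k-2}$. Equality of the two values of $G$ reads $h_1-h_2+rh_4+\dots=0$, so $\Pi=-S+O(S^2)$. Modulo $S^3$ we get $h_2=S+rS^2$, $h_3=2S^2$, $h_4=S^2$, and $h_k=0$ for $k\ge5$. Hence
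\begin{equation}\label{L123}
L_1=\psi_1,\qquad L_2=\psi_2+\psi_3,\qquad L_3=r\psi_3+2\psi_4+\psi_5 .
\end{equation}

Multiply \eqref{mu} by $1+x^2$ and use $\mu\tau=\kappa\xi\Lambda$. With $n=(1-W)\nu$ and $A_j=2d(-\kappa)^{j-2}/j!$, the result is
\[
\Lambda=1-\tfrac32\xi+\nu\xi^2-\frac{3\nu}{2q}\xi^3-n\xi^2\Lambda+\sum_{j\ge2}A_j\xi^{j-1}\Lambda^j .
\]
The Taylor coefficients of $\Lambda$ are therefore
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda_1={}&d-\tfrac32,\qquad \Lambda_2=W\nu+2d\Lambda_1+A_3,\\
\Lambda_3={}&-\tfrac{3\nu}{2q}-n\Lambda_1+d(2\Lambda_2+\Lambda_1^2)+3A_3\Lambda_1+A_4,\\
\Lambda_4={}&-n\Lambda_2+2d(\Lambda_3+\Lambda_1\Lambda_2)+3A_3(\Lambda_2+\Lambda_1^2)+4A_4\Lambda_1+A_5,\\
\Lambda_5={}&-n\Lambda_3+d(2\Lambda_4+2\Lambda_1\Lambda_3+\Lambda_2^2)+A_3(3\Lambda_3+6\Lambda_1\Lambda_2+\Lambda_1^3)\\
&+A_4(4\Lambda_2+6\Lambda_1^2)+5A_5\Lambda_1+A_6 .
\end{aligned}
\end{equation}
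Since $D=1-\rho\xi+\rho\xi^2-\rho r\xi^4+O(\xi^6)$, we obtain
\begin{equation}\label{L1}
L_1=\rho+d-\tfrac32 .
\end{equation}
When $L_1=0$, the next coefficients of $\psi$ are
\begin{equation}\label{psi}
\begin{aligned}
\psi_2&=\Lambda_2-\rho,&\psi_4&=\Lambda_4+\rho(\psi_3-\psi_2+r),\\
\psi_3&=\Lambda_3+\rho\psi_2,&\psi_5&=\Lambda_5+\rho(\psi_4-\psi_3).
\end{aligned}
\end{equation}
In that case $L_2=\Lambda_3+(1+\rho)(\Lambda_2-\rho)$. Using $\frac32\nu(1-1/q)=\frac12z\nu^2$, this becomes
\begin{equation}\label{L2}
\begin{aligned}
L_2&=\frac{d\kappa^2}{12}+\frac23d(1-2d)\kappa-\Big(\frac{15}4+\frac54d+2d^2-3d^3\Big)+T,\\
T&=\tfrac12z\nu^2-\nu d+\nu W(1+2d).
\end{aligned}
\end{equation}

{\bf Theorem 2} {\it Fix $0<a\le1$ and $\beta>0$ with $\rho<3/2$. Put
\[
W_B=\sqrt{z\,(3/2-\rho)},\qquad \tau_B=\frac{W_B}{a(1-W_B)},
\]
and let $J\subset(0,\infty)$ be a compact interval with $\tau_B$ in its interior. For all small $b$, the Hopf curve $c=c_H$, $\tau\in J$, has exactly one generalized Hopf point. It lies at $\tau=\tau_B+O(b)$. The Hopf bifurcation is supercritical below this delay and subcritical above it.

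If the number \eqref{L2} is nonzero at $\tau_B$, this point is a nondegenerate Bautin bifurcation in $(c,\tau)$, and $l_2$ has the sign of $L_2$. In particular, $l_2<0$ whenever $1/20\le a\le1$.}

\medskip
Proof: The function $d=W^2/z$ has positive derivative in $\tau$, and $W_B^2<1/2$. So \eqref{L1} has exactly one zero, the simple zero $\tau_B$. Covering $J$ by finitely many neighborhoods from the Lemma gives the first part.

It also shows that $(c,\tau)\mapsto(\R\lambda,l_1)$ is regular at the zero of $l_1$. This and $l_2\ne0$ are the two nondegeneracy conditions for the Bautin bifurcation [Kuznetsov, 1995, Ch.~8].

It remains to show that $L_2<0$ for $1/20\le a\le1$. We have $1\le\nu\le9/4$ and
\[
\frac{\nu-1}z=\frac43\,\nu\,\frac{1+2a/3}{1+a/3}\le\frac{15}4 .
\]
Put $s=\sqrt d$ and $t=1/\sqrt z$. Then $0<s<1.225$, $\sqrt3\le t\le5$, $\kappa=2st$ and $W=s/t$. From \eqref{L2}, $L_2\le\Phi(s,t)$, where
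\[
\begin{aligned}
\Phi={}&\frac{s^4t^2}3+\frac43s^3(1-2s^2)t+\frac{81}{32t^2}+s(1+2s^2)\Big(\frac1t+\frac{15}{4t^3}\Big)\\
&-\frac{15}4-\frac94s^2-2s^4+3s^6 .
\end{aligned}
\]
This function is convex in $t$, so it is enough to check the two endpoints. Using $3s^6\le3.7s^5$ and rounding the coefficients upward,
\[
\begin{aligned}
\Phi(s,\sqrt3)&\le-0.9s^5-s^4+4.91s^3-2.25s^2+1.3s-2.9,\\
\Phi(s,5)&\le-9.6s^5+6.4s^4+7.2s^3-2.25s^2+0.23s-3.6 .
\end{aligned}
\]
The first bound is negative because $s^4+2.25s^2\ge3s^3$, $s^3(1.91-0.9s^2)<1.2$ and $1.3s<1.6$. The second is negative because $3s^4\le2s^5+s^2$, $5s^3\le3s^5+2$ and $0.23s<0.3$. $\clubsuit$

\medskip
Some lower bound on $a$ is necessary. For fixed $\rho$, the first term of \eqref{L2} equals $d^2/(3z)$ and dominates as $a\to0$. Then $l_2>0$, and the stabilities in the Bautin diagram are reversed. The transition between the two cases contains a much more degenerate point.

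\medskip
{\bf Theorem 3} {\it For every sufficiently small $b>0$ there are positive $a,\gamma,c,\tau$, with $a<0.021$ and $c\tau<1/8$, such that $E_0$ is the only stationary solution of \eqref{dde} and is a Hopf point of finite order at least four. In particular,
\[
l_1=l_2=l_3=0 .
\]
Arbitrarily close to these values there is an open set of $(a,\gamma,c,\tau)$ for which \eqref{dde} has at least four small synchronous limit cycles. Two of them are orbitally asymptotically stable in the full phase space, and two are unstable. As $b\to0$, the ratio of $\tau$ to the period of the cycles tends to zero.}

\medskip
Proof: {\it The curve $L_1=L_2=0$.} Let $\rho=3/2-d$, $0<d\le1/2$ and $\kappa\ge10$. Then $W\le1/10$ and $z\le1/50$. It follows that
\[
a<0.021,\qquad 1\le\nu<1.03,\qquad r<0.005,\qquad
0<\frac{d\nu}{dz}=\frac{4p^4}{3q^3(1-a/3)}<2 .
\]
At $\kappa=10$ we have $T<0.011$, and \eqref{L2} gives
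\[
L_2<\tfrac{55}4d-\tfrac{40}3d^2-3.7<0 .
\]
At fixed $d$ we have $|\partial z/\partial\kappa|\le d/125$, and hence $|\partial T/\partial\kappa|<d/10$. The first two terms of \eqref{L2} have $\kappa$-derivative at least $5d/3$. Therefore $\partial L_2/\partial\kappa>d$.

So $L_2$ has a unique zero $\kappa(d)>10$, analytic in $d$. This defines an analytic arc $\Gamma$ on which $L_1=L_2=0$ and the Jacobian $\partial(L_1,L_2)/\partial(\rho,\kappa)$ does not vanish.

{\it $L_3$ changes sign on $\Gamma$.} As $d\to0$, \eqref{L2} shows that $d\kappa^2\to45$. In \eqref{Lam}, the numbers $A_3,A_4,\Lambda_1,\Lambda_2,\Lambda_3$ then stay bounded. Also $A_5$ and $\Lambda_4$ are $O(\kappa)$, while $A_6=d\kappa^4/360\sim\kappa^2/8$. By \eqref{L123} and \eqref{psi}, $L_3=A_6+O(\kappa)\to+\infty$.

At $d=1/2$ we have $\rho=1$, $W=1/\kappa$ and $L_2=\kappa^2/24-9/2+T$. At $\kappa=11$ this exceeds $0.54-0.33>0$, so $10<\kappa(1/2)<11$. Put
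\[
m=-\Lambda_2=1+\frac\kappa6-\frac\nu\kappa\in(2.56,\,2.75).
\]
The condition $L_2=0$ gives $\psi_3=-\psi_2=1+m$ and $\Lambda_3=2+2m$. By \eqref{Lam},
\[
\begin{aligned}
\Lambda_4&=nm+2+3m+\frac{\kappa(m-1)}2-\frac{\kappa^2}6-\frac{\kappa^3}{120},\\
\Lambda_5&=\Lambda_4-2(n+1)(1+m)+\frac{m^2}2-\frac{\kappa(5+12m)}6+\frac{\kappa^2(3-2m)}{12}+\frac{\kappa^3}{24}+\frac{\kappa^4}{720}.
\end{aligned}
\]
By \eqref{L123} and \eqref{psi}, $L_3=3\Lambda_4+\Lambda_5+5(1+m)+r(4+m)$. That is,
\[
\begin{aligned}
L_3={}&\frac{\kappa^4}{720}+\frac{\kappa^3}{120}-\frac{(5+2m)\kappa^2}{12}-\frac{17\kappa}6\\
&+\frac{m^2}2+15m+11+2n(m-1)+r(4+m).
\end{aligned}
\]
Bounding each term separately,
\[
L_3<20.4+11.1-84.3-28.3+3.8+41.3+11+3.7+0.1<0 .
\]
Hence $L_3$, which is analytic along $\Gamma$, has a zero $\eta_*$ of some finite odd multiplicity $j$.

{\it Not all $L_k$ vanish at $\eta_*$.} We have $G(x)/x\le px-x^2\le p^2/4$ and $\beta p^2<2$. So $D>0$, and $\psi$ is analytic on the whole real line.

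The function $G$ is strictly decreasing and unbounded on $x<0$, with $G'\ne0$ there. It increases from $x=0$ up to the first positive zero $x_M$ of $G'$. So the partner point $\tilde x<0$ depends analytically on $x\in(0,x_M]$.

If all $L_k$ vanished, $\psi$ would take equal values at $x$ and $\tilde x$ on this whole interval. But $\psi$ vanishes at $x_M$ and is positive at every negative point. Thus $L_{k_0}(\eta_*)\neq0$ for some $k_0\ge4$.

{\it Passage to $b>0$.} Apply the Lemma at $\eta_*$, with this $k_0$ and with $\ell>j$. For small $b$, the set ${\cal L}_1={\cal L}_2=0$ near $\eta_*$ is an arc $\Gamma_b$ that is $C^\ell$-close to $\Gamma$. On a short fixed piece of it, ${\cal L}_3$ has opposite signs at the two ends and a nonzero $j$-th derivative, and ${\cal L}_{k_0}\neq0$. So ${\cal L}_3$ has finitely many zeros there, and it changes sign at one of them, $\eta_b$.

At $\eta=\eta_b$, $c=c_H$ the Hopf point has order $k$ with $4\le k\le k_0$. Since $a\tau=W/(1-W)\le1/9$ on $\Gamma$, we have $c\tau<1/8$ for small $b$. Also $\omega\tau=O(\sqrt b)$.

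At a nonzero stationary solution, the equation of the unit with the larger $|x_i|$ would give $a+1/\beta-p^2/4\le c$. This is impossible for small $b$, because $1/\beta>p^2/2$ and $c=a+O(b)$.

{\it The four cycles.} Fix such a $b$. Let $\delta(\zeta)$ be the displacement of the return map on the center manifold, at distance $\zeta$ from $E_0$, and let $\epsilon={\rm sign}\,l_k$. Choose a small $\zeta_5$ with $\epsilon\delta(\zeta_5)>0$. By Rolle's theorem, $\delta$ has finitely many zeros in $[0,\zeta_5]$ for all nearby parameters.

We make four successive perturbations, keeping $c=c_H$ in the first three:
\begin{enumerate}
\item move along $\Gamma_b$ so that $\epsilon{\cal L}_3<0$;
\item keeping ${\cal L}_1=0$, make $\epsilon{\cal L}_2>0$;
\item make $\epsilon{\cal L}_1<0$;
\item change $c$ so that $\epsilon\R\lambda>0$.
\end{enumerate}
The second and third steps are possible because the Jacobian of $({\cal L}_1,{\cal L}_2)$ has rank two. Each step reverses the sign of $\delta$ near $\zeta=0$. Each can be taken so small that the signs at the points already chosen are preserved.

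We obtain points $0<\zeta_1<\dots<\zeta_5$ at which $\delta$ alternates in sign. Between them $\delta$ has two isolated zeros where it passes from positive to negative, and two where it passes from negative to positive. These are two stable and two unstable limit cycles. By part (i) of the Lemma they are synchronous and have the same stability in \eqref{dde}. The five sign conditions are open in the parameters. $\clubsuit$

\sect{Exact vs approximate system}

For synchronous solutions, the approximate system of [Buri\'c \& Todorovi\'c, 2003b] is already of the form \eqref{plane}, with
\[
A=g(x)-y+cf\big(x-\tau(g(x)-y+cf(x))\big).
\]
For $a\tau<1$ the planar part of the proof of the Lemma applies to it, with $\mu$ replaced by $G'(x)(1-a\tau f'(x))$. After normalization, this gives $\Lambda_1=-\frac32$, $\Lambda_2=\vartheta\nu$ and $\Lambda_3=\frac52r-\frac32\vartheta\nu$, where $\vartheta=a\tau/(1-a\tau)$. Hence
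\[
L_1^{app}=\rho-\tfrac32,\qquad
L_2^{app}=\tfrac52r+\vartheta\nu-\tfrac{15}4\quad\text{when }L_1^{app}=0 .
\]

The first formula lacks the term $d$ of \eqref{L1}, which is of second order in $\tau$. For $a=1/4$ and $b=\gamma\to0$ we have $z=13/75$ and $\rho=75/52$. So $W_B=1/10$, and the Bautin point of the exact system tends to $\tau_B=4/9$. In the same limit, the Hopf bifurcation of the approximate system is supercritical on every compact subinterval of $0<\tau<4$.

For these parameters Theorem 2 nevertheless confirms the conjectured scenario. Near the Bautin point, on its subcritical side, increasing $\tau$ first stabilizes $E_0$ and creates an unstable cycle. That cycle then meets the surrounding stable cycle in a fold, and both disappear.

The second formula is negative for all $0<a\le1$ and $a\tau\le1/8$, since $\frac52r\le\frac{27}{32}$ and $\vartheta\nu\le\frac9{28}$. So for small $b$, at most two synchronous cycles bifurcate from this Hopf point of the approximate system. The exact system has four in the same range. The approximation retains only the first order dependence of $\mu$ on $\tau$, whereas the sign changes of $L_2$ and $L_3$ come from the higher terms of $e^{-\mu\tau}$.

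\sect{Summary and conclusions}

Generalized Hopf points occur in the delay equations \eqref{dde} themselves, for any sigmoid coupling that satisfies the inequality of Theorem 1. For slow recovery and $1/20\le a\le1$, the point on the first Hopf curve is a nondegenerate Bautin bifurcation with $l_2<0$, at an explicitly known limiting delay.

For smaller thresholds the system has a Hopf point of order at least four. Near it two stable synchronous oscillations coexist. The three regimes described earlier for small time-lags (rest, one oscillation, and their coexistence) are therefore not the only ones.

Theorems 2 and 3 are local in phase space, and they give no explicit bound on how small $b$ must be. We have not determined whether the order in Theorem 3 is exactly four. By the Lemma, this would follow from $L_4(\eta_*)\neq0$.

\vskip 1cm
\noindent{\bf REFERENCES}
\vskip 0.4cm
{\parindent=0pt\parskip=5pt

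Blows T.R. and Lloyd N.G. [1984] The number of small-amplitude limit cycles of Li\'enard equations. Math. Proc. Cambridge Philos. Soc. {\bf 95}: 359--366.

Bosschaert M.M., Janssens S.G. and Kuznetsov Yu.A. [2020] Switching to nonhyperbolic cycles from codimension two bifurcations of equilibria of delay differential equations. SIAM J. Appl. Dyn. Syst. {\bf 19}: 252--303.

Buri\'c N. and Todorovi\'c D. [2003a] Dynamics of FitzHugh-Nagumo excitable systems with delayed coupling. Phys. Rev. E {\bf 67}: 066222.

Buri\'c N. and Todorovi\'c D. [2003b] Bifurcations due to small time-lag in coupled excitable systems. arXiv preprint, November 2003.

Delmeire N.A.M., Bosschaert M.M. and Kuznetsov Yu.A. [2025] Bifurcation analysis of generalized Hopf bifurcation in ordinary and delay differential equations. arXiv:2507.18469.

De Maesschalck P., Doan T.S. and Wynen J. [2020] Intrinsic determination of the criticality of a slow-fast Hopf bifurcation. arXiv:2005.10742.

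De Maesschalck P., Huzak R., Janssens A. and Radunovi\'c G. [2022] Fractal codimension of nilpotent contact points in two-dimensional slow-fast systems. arXiv:2208.10173.

Diekmann O., van Gils S.A., Verduyn Lunel S.M. and Walther H.-O. [1995] Delay Equations: Functional-, Complex-, and Nonlinear Analysis. Springer, New York.

Dumortier F. and Roussarie R. [2009] Birth of canard cycles. Discrete Contin. Dyn. Syst. Ser. S {\bf 2}: 723--781.

Fan D. and Hong L. [2010] Hopf bifurcation analysis in a synaptically coupled FHN neuron model with delays. Commun. Nonlinear Sci. Numer. Simul. {\bf 15}: 1873--1886.

Farajzadeh Tehrani N. and Razvan M. [2016] Bifurcation analysis and multistability detection of two delay-coupled FHN neurons. arXiv:1602.08294.

Krupa M. and Touboul J.D. [2014a] Canard explosion in delayed equations with multiple timescales. arXiv:1407.7703.

Krupa M. and Touboul J.D. [2014b] Complex oscillations in the delayed FitzHugh-Nagumo equation. arXiv:1404.5841.

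Kuznetsov Yu.A. [1995] Elements of Applied Bifurcation Theory. Springer, New York.

Takens F. [1974] Singularities of vector fields. Publ. Math. IH\'ES {\bf 43}: 47--100.

Zhen B. and Xu J. [2010] Bautin bifurcation analysis for synchronous solution of a coupled FHN neural system with delay. Commun. Nonlinear Sci. Numer. Simul. {\bf 15}: 442--458.

}
\end{document}
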